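\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thrm}{Theorem}[section]
\newtheorem{Lem}[Thrm]{Lemma}
\newtheorem{Assu}{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cum}{\mathrm{cum}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\oo}{\otimes_{op}}
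\newcommand{\ot}{\otimes_{op}^{\top}}
\newcommand{\toP}{\stackrel{P}{\rightarrow}}
\newcommand{\toD}{\stackrel{\mathcal D}{\rightarrow}}

\title{A Short Proof of the Validity of the Frequency Domain Bootstrap for Functional Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the consistency theorem of Rademacher, Kreiss and Paparoditis for their frequency domain bootstrap of spectral mean operators. Their procedure rescales a projection of growing dimension $m$ by means of the inverse square root of an estimated covariance operator. The proof approximates this rescaling in mean square by a fixed operator of finite rank. No bound on the inverse is needed, and a scalar central limit theorem suffices. The subsampling part is reduced to sample moments by Minkowski's inequality. The argument yields more than the original statement: the covariance estimators converge in nuclear norm, $m$ may diverge at any rate and may depend on the data, and no condition on eigenvalue gaps is required.
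\end{abstract}

\noindent\emph{MSC:} Primary 62F40, 62M15; secondary 62M10.\\
\emph{Keywords:} Spectral mean operator, periodogram operator, frequency domain bootstrap, subsampling, nuclear norm.

\section{Introduction}

The limiting distribution of an integrated periodogram depends on both the second and the fourth order structure of a stationary process. Resampling periodogram ordinates independently, as in \cite{HZ,FH,DJ} and, for functional data, in \cite{LPRS}, reproduces only the former. For univariate series the missing variance was supplied in \cite{MPK} by convolved subsampling, a device studied in \cite{TPN}. Weaker conditions were found in \cite{YKN}, and multivariate series were treated in \cite{MP}. These hybrid methods standardize a bootstrap statistic and then give it a corrected covariance.

Rademacher, Kreiss and Paparoditis \cite{RKP} carried this construction over to Hilbert spaces. Covariance operators have no bounded inverse there, so they correct only a projection determined by $m$ empirical principal components. Their main result, Theorem~4.5 of \cite{RKP}, asserts consistency when $m=m(n)\to\infty$. The argument in \cite{RKP}, which is the only one we know of, draws on expansions of periodogram covariances from \cite{RKP24}, on term by term bounds for eightfold sums, on perturbation bounds for eigenfunctions, on a central limit theorem in the space of Hilbert--Schmidt operators, and on an analysis for fixed $m$.

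The passage from fixed to growing $m$ is delicate. The last step in \cite{RKP} uses that the projections onto the first $m$ eigenfunctions tend to the identity in operator norm, which fails in infinite dimension. Moreover, letting first $n$ and then $m$ tend to infinity does not by itself control the correction at dimension $m(n)$. Nor can Hilbert--Schmidt convergence of the covariances close the argument, because it does not imply weak convergence even for Gaussian laws; see \cite{BBCP}.

This paper proves the theorem directly for growing $m$, without using any result of \cite{RKP} or \cite{RKP24}. The simplifications are the following.
\begin{enumerate}
\item[(i)] A standardized random element has covariance at most the identity, however small the inverted eigenvalues are. The correction can therefore be replaced, with a small mean square error, by a fixed operator of finite rank. This one estimate gives both the limiting covariance and the limiting law. It makes the fixed $m$ analysis and the Hilbert space central limit theorem unnecessary.
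\item[(ii)] In the time domain, a subsample statistic of length $b$ is a quadratic form whose coefficients have absolute sum $O(\sqrt b\log b)$. Minkowski's inequality then replaces the eightfold sums.
\item[(iii)] The estimators are built from nonnegative operators. For these, convergence of matrix entries and of traces implies convergence in nuclear norm.
\item[(iv)] The empirical projections are only required to tend strongly to the identity, so individual eigenfunctions need not be estimated consistently.
\end{enumerate}

Several ingredients are classical. The approximation in (i) is a version, for sequences of non-Gaussian elements, of the density argument that defines the white noise mapping \cite{DP}. The fact in (iii) goes back to \cite{DA}; see also Chapter~2 of \cite{Simon}. The link between nuclear convergence and Hilbert--Schmidt convergence of square roots appears in \cite{PS} and, for Gaussian laws, in \cite{MPZ}. Both facts were recently applied to long-run covariance estimators in \cite{SN}. The limiting covariance, known from \cite{RKP24}, is rederived by the argument behind Bartlett's formula (\cite{BD}, Section~7.3). Lyapunov's theorem is applied as in \cite{RKP}.

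Section~2 fixes the notation and Section~3 recalls the algorithm. Section~4 states the assumptions, four lemmas and the theorem. All proofs are collected in Section~5.

\section{Spectral Mean Operators and Their Limiting Covariance}

Let $\HH=\HH_\R+i\HH_\R$ be a complexified separable Hilbert space and put $(f\otimes g)x=\langle x,g\rangle f$. The operator, Hilbert--Schmidt and nuclear norms are written $\|\cdot\|_\LL$, $\|\cdot\|_{HS}$ and $\|\cdot\|_N$. For a random element $Y$ of a Hilbert space, $\|Y\|_2=(\E\|Y\|^2)^{1/2}$. The letter $c$ stands for constants that may change from line to line. For operators on $\HH$ let $\ol Ax=\ol{A\ol x}$, $A^\top=(\ol A)^*$, and
\[
(A\oo B)(L)=ALB^*,\qquad (A\ot B)(L)=AL^\top B^\top .
\]
Expanding $A$ and $B$ into rank one operators shows that both products, as operators on $HS(\HH)$, have nuclear norm at most $\|A\|_N\|B\|_N$.

Let $\KK$ be $HS(\HH)$ regarded as a real Hilbert space, with inner product $(u,v)=\mathrm{Re}\langle u,v\rangle_{HS}$. A centered random element $Y$ of $HS(\HH)$ has covariance operator $\Cov(Y)=\E(Y\otimes Y)$ and relation operator $\Rel(Y)=\E(Y\otimes\ol Y)$. Its covariance operator on $\KK$, $\V(Y)u=\E[(u,Y)Y]$, equals $\Sigma(\Cov(Y),\Rel(Y))$, where
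\[
\Sigma(C,R)u:=\tfrac12(Cu+R\ol u).
\]
In the coordinates $u=u_1+iu_2$ with $u_j=\ol{u_j}$, this is the block matrix $\Sigma(C,R)$ of \cite{RKP}. If $A=\Sigma(C,R)$, then $Cu=Au-iA(iu)$ and $R\ol u=Au+iA(iu)$. Hence $\Sigma(C_n,R_n)\to\Sigma(C,R)$ in nuclear norm if and only if $C_n\to C$ and $R_n\to R$ in nuclear norm.

Let $\{X_t,t\in\Z\}$ be a centered, strictly stationary process in $\HH_\R$ with autocovariance operators $\Gamma_h=\E(X_h\otimes X_0)$. Its fourth order cumulant operators are defined by
\begin{equation}\label{eq.cum}
\Cov(X_r\otimes X_s,X_{r'}\otimes X_{s'})
=\Gamma_{r-r'}\oo\Gamma_{s-s'}+\Gamma_{r-s'}\ot\Gamma_{s-r'}+\Gamma_{r-s',\,s-s',\,r'-s'} .
\end{equation}
Under Assumption~\ref{as.X} below, the spectral density operators
\[
\F_\lambda=\frac1{2\pi}\sum_h\Gamma_he^{-ih\lambda},\qquad
\F_{\lambda_1,\lambda_2,\lambda_3}=\frac1{(2\pi)^3}\sum_{h_1,h_2,h_3}\Gamma_{h_1,h_2,h_3}e^{-i(h_1\lambda_1+h_2\lambda_2+h_3\lambda_3)}
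\]
exist and are continuous in nuclear norm.

Write $J_n(\lambda)=(2\pi n)^{-1/2}\sum_{t=1}^nX_te^{-it\lambda}$ and $P_{n,\lambda}=J_n(\lambda)\otimes J_n(\lambda)$. With $\lambda_{j,n}=2\pi j/n$, $\G(n)=\{j:1\le|j|\le\lfloor n/2\rfloor\}$ and a weight function $W$, the statistic to be bootstrapped is
\[
L_n=\frac{2\pi}{\sqrt n}\sum_{j\in\G(n)}W(\lambda_{j,n})\big(P_{n,\lambda_{j,n}}-\F_{\lambda_{j,n}}\big).
\]
Under the conditions of \cite{RKP24} it converges to the centered complex Gaussian law $\CN(0,\Psi,\Upsilon)$ with covariance operator $\Psi=\Psi_1+\Psi_2$ and relation operator $\Upsilon=\Upsilon_1+\Upsilon_2$. To define these, put
\begin{align}
\Phi_1(W,W')&=2\pi\int_{-\pi}^\pi W(\lambda)\Big\{\ol{W'(\lambda)}\,\F_\lambda\oo\F_\lambda+\ol{W'(-\lambda)}\,\F_\lambda\ot\F_{-\lambda}\Big\}\,d\lambda,\label{eq.Phi1}\\
\Phi_2(W,W')&=2\pi\int_{-\pi}^\pi\int_{-\pi}^\pi W(\lambda)\ol{W'(\mu)}\,\F_{\lambda,-\lambda,-\mu}\,d\lambda\,d\mu .\nonumber
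\end{align}
Then $\Psi_j=\Phi_j(W,W)$ and $\Upsilon_j=\Phi_j(W,W^\dagger)$, where $W^\dagger(\lambda)=\ol{W(-\lambda)}$. The limit theorem for $L_n$ only motivates these operators and is not used below. We abbreviate
\[
S_1=\Sigma(\Psi_1,\Upsilon_1),\qquad S_2=\Sigma(\Psi_2,\Upsilon_2),\qquad S=S_1+S_2 .
\]

\section{The Bootstrap Procedure}

\subsection{Preliminaries}

Let $G=(G_\lambda)$ be nonnegative nuclear operators with $G_{-\lambda}=\ol{G_\lambda}$. We write $S_1^{(d)}[G]$ for the operator obtained from $S_1$ when, in \eqref{eq.Phi1}, $\F$ is replaced by $G$ and the integral by $2\pi/d$ times the sum over $\lambda_{j,d}$, $j\in\G(d)$. For $W$ of bounded variation, $S_1^{(d)}[\F]\to S_1$ in nuclear norm by convergence of Riemann sums. The bound on the two tensor products then shows that, as $d\to\infty$ and with $G$ depending on $d$,
\begin{equation}\label{eq.riemann}
\max_{j\in\G(d)}\|G_{\lambda_{j,d}}-\F_{\lambda_{j,d}}\|_N\to0
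\quad\Longrightarrow\quad \|S_1^{(d)}[G]-S_1\|_N\to0 .
\end{equation}

The frequencies $\pm\lambda$ enter a spectral mean through
\[
q_\lambda(x)=W(\lambda)\,x\otimes x+W(-\lambda)\,\ol x\otimes\ol x,\qquad x\in\HH .
\]
For $u\in\KK$ let $U_\lambda$ be the self-adjoint part of $\ol{W(\lambda)}u+\ol{W(-\lambda)}u^\top$. Then
\begin{equation}\label{eq.U}
(q_\lambda(x),u)=\langle U_\lambda x,x\rangle .
\end{equation}
If $\zeta_\lambda\sim\CN(0,G_\lambda)$ is circularly symmetric, Isserlis' formula gives $\Cov(\zeta_\lambda\otimes\zeta_\lambda)=G_\lambda\oo G_\lambda$ and $\Rel(\zeta_\lambda\otimes\zeta_\lambda)=G_\lambda\ot G_{-\lambda}$. Pairing $\lambda$ with $-\lambda$ in \eqref{eq.Phi1} therefore yields
\begin{equation}\label{eq.gauss}
S_1^{(d)}[G]=\frac{4\pi^2}{d}\sum_{j=1}^{\lfloor d/2\rfloor}\V\big(q_{\lambda_{j,d}}(\zeta_{\lambda_{j,d}})\big),\qquad
(S_1u,u)=2\pi\int_0^\pi\big\|\F_\lambda^{1/2}U_\lambda\F_\lambda^{1/2}\big\|_{HS}^2\,d\lambda .
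\end{equation}
The last integrand is the variance of $\langle U_\lambda\zeta_\lambda,\zeta_\lambda\rangle$ when $G=\F$.

\subsection{The algorithm}

The following is the algorithm of \cite{RKP}, written in $\KK$. A star on $\E$, $\V$, $\Cov$ or $\Rel$ indicates conditioning on $X_1,\dots,X_n$.

\begin{description}
\item[Step 1:] Take nonnegative nuclear estimators $\wh\F_{\lambda_{j,n}}$ with $\wh\F_{-\lambda}=\ol{\wh\F_\lambda}$. Let $\wh\PP_m$ be the projection onto the span of real orthonormal eigenfunctions belonging to the $m$ largest eigenvalues of $\wh\Gamma_0=n^{-1}\sum_{t=1}^nX_t\otimes X_t$. Then $\Pi_nu=\wh\PP_mu\wh\PP_m$ is an orthogonal projection of finite rank on $\KK$.

\item[Step 2:] Draw independent $J_j^\star\sim\CN(0,\wh\F_{\lambda_{j,n}})$, $1\le j\le\lfloor n/2\rfloor$.

\item[Step 3:] Put
\[
L_n^\star=\frac{2\pi}{\sqrt n}\sum_{j=1}^{\lfloor n/2\rfloor}\big\{q_{\lambda_{j,n}}(J_j^\star)-\E^\star q_{\lambda_{j,n}}(J_j^\star)\big\},\qquad
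T_{n,m}^\star=\Pi_nL_n^\star,\qquad Q_{n,m}^\star=L_n^\star-T_{n,m}^\star .
\]

\item[Step 4:] For $1\le t\le N_b=n-b+1$ let $P^{(t)}_{b,\lambda}$ be the periodogram operator of $X_t,\dots,X_{t+b-1}$, and let $\wt\F_\lambda=N_b^{-1}\sum_tP^{(t)}_{b,\lambda}$. With $k=\lfloor n/b\rfloor$ and $I_1,\dots,I_k$ independent and uniform on $\{1,\dots,N_b\}$, put
\[
L_n^+=\frac{2\pi}{\sqrt{kb}}\sum_{\ell=1}^k\sum_{j\in\G(b)}W(\lambda_{j,b})\big(P^{(I_\ell)}_{b,\lambda_{j,b}}-\wt\F_{\lambda_{j,b}}\big).
\]

\item[Step 5:] Put $S_{2,m}^+=\V^\star(\Pi_nL_n^+)-S_1^{(b)}[\wh\PP_m\wt\F\wh\PP_m]$.

\item[Step 6:] With $S_{1,m}^\star=\V^\star(T_{n,m}^\star)$ and $S_m^o=S_{1,m}^\star+S_{2,m}^+$, put
\[
T_{n,m}^o=(S_m^o)^{1/2}(S_{1,m}^\star)^{-1/2}\,T_{n,m}^\star .
\]

\item[Step 7:] The bootstrap version of $L_n$ is $L_n^o=T_{n,m}^o+Q_{n,m}^\star$.
\end{description}

\begin{Rem}
In \cite{RKP}, Steps 5 and 6 are phrased for the pair of real and imaginary parts. This is an isometric change of coordinates and leads to the same $T^o_{n,m}$. Since $S_{1,m}^\star$ has finite rank, its inverse square root is taken on its range and is zero on its kernel. Since $S_m^o$ may have negative eigenvalues, $A^{1/2}$ denotes, for self-adjoint $A$, the square root of the positive part of $A$. For nonnegative $A$ this is the usual square root.
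\end{Rem}

As $\wh\PP_m$ is real, $q_\lambda(\wh\PP_mx)=\Pi_nq_\lambda(x)$. Hence \eqref{eq.gauss} gives $\V^\star(L_n^\star)=S_1^{(n)}[\wh\F]$ and
\begin{equation}\label{eq.compress}
S_{1,m}^\star=\Pi_n\,S_1^{(n)}[\wh\F]\,\Pi_n,\qquad
S_{2,m}^+=\Pi_n\big\{\V^\star(L_n^+)-S_1^{(b)}[\wt\F]\big\}\Pi_n .
\end{equation}
Thus $m$ enters these estimators only through $\Pi_n$.

\section{Validity of the Bootstrap}

\subsection{Assumptions and basic lemmas}

Fix an orthonormal basis $(e_p)$ of $\HH_\R$.

\begin{Assu}\label{as.X}
The process $\{X_t\}$ is centered and strictly stationary, $\E\|X_0\|^8<\infty$, and
\begin{enumerate}
\item[(i)] $\sum_h\|\Gamma_h\|_N<\infty$;
\item[(ii)] $\sum_{h_1,h_2,h_3}\|\Gamma_{h_1,h_2,h_3}\|_N<\infty$;
\item[(iii)] with $x_j=\langle X_{h_j},e_{p_j}\rangle$ and $h_8=0$, one of the following holds for all $p_1,\dots,p_8$:
\[
\text{\rm(a)}\ \sum_{h_1,\dots,h_7}|\cum(x_1x_2,x_3x_4,x_5x_6,x_7x_8)|<\infty,\qquad
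\text{\rm(b)}\ \sum_{h_1,\dots,h_7}|\cum(x_1,\dots,x_8)|<\infty .
\]
\end{enumerate}
\end{Assu}

\begin{Assu}\label{as.W}
The weight $W:[-\pi,\pi]\to\C$ has bounded variation.
\end{Assu}

\begin{Assu}\label{as.F}
{\rm(i)} $\F_\lambda$ is injective for all $\lambda\in[0,\pi]$. {\rm(ii)} $\max_{j\in\G(n)}\|\wh\F_{\lambda_{j,n}}-\F_{\lambda_{j,n}}\|_N\toP0$.
\end{Assu}

\begin{Assu}\label{as.b}
$b\to\infty$ and $b^2(\log b)^4/n\to0$.
\end{Assu}

\begin{Assu}\label{as.m}
The dimension $m$, which may depend on the data, tends to infinity in probability.
\end{Assu}

\begin{Rem}\label{rem.compare}
Each assumption follows from the one with the same number in \cite{RKP}. There, the sum in Assumption~\ref{as.X}(ii) carries the weight $|h_1|+|h_2|+|h_3|$, $W$ is real, $b^3/n\to0$, and the growth of $m$ is restricted by the eigenvalue gaps of $\Gamma_0$. Assumption~1(iii) of \cite{RKP} asks for summable nuclear norms of operators whose matrix entries are the cumulants in (a), so it implies (a).

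Alternative (b) is included because (a) is very restrictive. For centered i.i.d.\ variables $\xi_t$ and distinct nonzero $r,s,t$ one has $\cum(\xi_r\xi_s,\xi_s\xi_t,\xi_t\xi_0,\xi_r\xi_0)=(\E\xi_0^2)^4$, so (a) excludes nondegenerate independent observations. Condition (b) is the eighth order condition of \cite{MP} and is presumably what is intended in \cite{RKP}. It holds, for example, for Gaussian processes and for linear processes with absolutely summable coefficients and i.i.d.\ innovations having eight moments. The proof covers both readings.
\end{Rem}

The subsample statistics, centered at their true means, are
\[
Y_t=\frac{2\pi}{\sqrt b}\sum_{j\in\G(b)}W(\lambda_{j,b})\big(P^{(t)}_{b,\lambda_{j,b}}-\E P^{(t)}_{b,\lambda_{j,b}}\big).
\]
The first lemma identifies their limiting covariance, and the second shows that the sample quantities are consistent. Neither involves $m$.

\begin{Lem}\label{le.cov}
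Under Assumptions \ref{as.X}(i), (ii) and \ref{as.W}, $\|\V(Y_1)-S\|_N\to0$ as $b\to\infty$. In particular, $S$ is nonnegative.
\end{Lem}

\begin{Lem}\label{le.sample}
Under Assumptions \ref{as.X}, \ref{as.W} and \ref{as.b},
\[
\|\wh\Gamma_0-\Gamma_0\|_{HS}\toP0,\qquad \sup_\lambda\|\wt\F_\lambda-\F_\lambda\|_N\toP0,\qquad \|\V^\star(L_n^+)-S\|_N\toP0 .
\]
\end{Lem}

\subsection{Rescaling in growing dimension}

Step 6 requires the uncorrected statistic to fluctuate in every direction in which the target does. The next lemma verifies this in the limit, and the one after it shows that no quantitative lower bound is needed.

\begin{Lem}\label{le.kernel}
Under Assumptions \ref{as.X}(i), (ii), \ref{as.W} and \ref{as.F}(i), $\ker S_1\subset\ker S$.
\end{Lem}

\begin{Lem}\label{le.rescale}
Let $C$ and $D$ be nonnegative nuclear operators on a real separable Hilbert space, with $\ker C\subset\ker D$. Let $V_n$ be centered random elements with covariance operators $C_n$ of finite rank, and let $D_n$ be self-adjoint nuclear operators. Suppose that
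\[
\|C_n-C\|_N\to0,\qquad\|D_n-D\|_N\to0,\qquad (V_n,u)\toD\NN\big(0,(Cu,u)\big)\ \text{ for every }u .
\]
Then $V_n^o=D_n^{1/2}C_n^{-1/2}V_n$ satisfies $V_n^o\toD\NN(0,D)$ and $\|\V(V_n^o)-D\|_N\to0$.
\end{Lem}

\subsection{Bootstrap consistency}

By Remark~\ref{rem.compare} and because $\|\cdot\|_{HS}\le\|\cdot\|_N$, the following result contains Theorem~4.5 of \cite{RKP}.

\begin{Thrm}\label{th.main}
Let Assumptions \ref{as.X}--\ref{as.m} hold. Then, as $n\to\infty$,
\begin{enumerate}
\item[(i)] $\|S_{2,m}^+-\Sigma(\Psi_2,\Upsilon_2)\|_N\toP0$;
\item[(ii)] $\|\Cov^\star(T_{n,m}^o)-(\Psi_1+\Psi_2)\|_N\toP0$ and $\|\Rel^\star(T_{n,m}^o)-(\Upsilon_1+\Upsilon_2)\|_N\toP0$;
\item[(iii)] $L_n^o\toD\CN(0,\Psi_1+\Psi_2,\Upsilon_1+\Upsilon_2)$ in $HS(\HH)$, in probability.
\end{enumerate}
\end{Thrm}

As usual, (iii) means that the bounded Lipschitz distance between the conditional law of $L_n^o$ and the limit law tends to zero in probability.

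\section{Proofs}

\subsection{Auxiliary lemmas}

The first lemma collects known facts; see \cite{DA,PS,Simon}.

\begin{Lem}\label{le.op}
Let $A_n$ and $A$ be self-adjoint nuclear operators on a real or complex separable Hilbert space.
\begin{enumerate}
\item[(i)] If $A_n,A\ge0$, $\tr A_n\to\tr A$, and the matrix entries of $A_n$ in some orthonormal basis converge to those of $A$, then $\|A_n-A\|_N\to0$.
\item[(ii)] If $\|A_n-A\|_N\to0$ and $A\ge0$, then $\|A_n^{1/2}-A^{1/2}\|_{HS}\to0$.
\item[(iii)] If $\|A_n-A\|_N\to0$ and orthogonal projections $\Pi_n$ tend strongly to $\Id$, then $\|\Pi_nA_n\Pi_n-A\|_N\to0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $E_M$ project onto the first $M$ basis vectors. For nuclear $B\ge0$,
\[
\|B-E_MBE_M\|_N\le2\|B^{1/2}\|_{HS}\|B^{1/2}(\Id-E_M)\|_{HS}=2\big\{\tr B\,\big(\tr B-\tr(E_MBE_M)\big)\big\}^{1/2}.
\]
Apply this to $A_n$ and to $A$, use $\|E_M(A_n-A)E_M\|_N\to0$, and let $M\to\infty$.

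(ii) Uniform polynomial approximation of $x\mapsto\max(x,0)^{1/2}$ gives convergence in operator norm. Also $\|A_n^{1/2}\|_{HS}^2\le\|A_n\|_N\to\|A^{1/2}\|_{HS}^2$. So $A_n^{1/2}\to A^{1/2}$ weakly in the space of Hilbert--Schmidt operators, and the bound on the norms makes the convergence strong.

(iii) The maps $B\mapsto\Pi_nB\Pi_n$ are contractions in nuclear norm. They converge to the identity on rank one operators, whose span is dense.
\end{proof}

The second lemma says that sample moments converge at the usual rate, uniformly in the lags. It is the only place where Assumption~\ref{as.X}(iii) enters. For lags $r_1,\dots,r_4$ and indices $p_1,\dots,p_4$ write $x_{j,t}=\langle X_{t+r_j},e_{p_j}\rangle$, and let $\eta_t$ and $\eta_t'$ be the centered versions of $x_{1,t}x_{2,t}$ and $x_{3,t}x_{4,t}$.

\begin{Lem}\label{le.mom}
Let Assumption~\ref{as.X} hold, and let $z_t$ be $X_{t+r}\otimes X_{t+s}\in HS(\HH)$, or $\langle X_{t+r},X_{t+s}\rangle$, or $\eta_t\eta_t'$. Then
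\[
\Big\|\frac1\nu\sum_{t=1}^\nu(z_t-\E z_t)\Big\|_2\le\frac c{\sqrt\nu},
\]
where $c$ depends neither on $\nu$ nor on the lags.
\end{Lem}

\begin{proof}
In this proof all sums are over $t\in\Z$ and all bounds are uniform in the lags. The asserted bound holds for any stationary sequence whose autocovariances $\E\langle z_t-\E z_t,z_0-\E z_0\rangle$ are absolutely summable. By \eqref{eq.cum},
\begin{equation}\label{eq.pairs}
\sum_t\|\Cov(X_{t+r}\otimes X_{t+s},X_{r'}\otimes X_{s'})\|_N\le c .
\end{equation}
Taking traces settles the first case. In the second case, expansion in the basis gives, with $h=r-s$,
\[
\Cov(z_t,z_0)=\|\Gamma_t\|_{HS}^2+\langle\Gamma_{t+h},\Gamma_{t-h}\rangle_{HS}+\tr\Gamma_{t+h,\,h,\,t},
\]
which is summable. In the third case,
\[
\Cov(z_t,z_0)=\cum(\eta_t,\eta_t',\eta_0,\eta_0')+\E(\eta_t\eta_0)\E(\eta_t'\eta_0')+\E(\eta_t\eta_0')\E(\eta_t'\eta_0).
\]
Under alternative (a) this is summable by \eqref{eq.pairs}. That completes the proof under the hypothesis stated in \cite{RKP}.

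Suppose now that (b) holds, and consider the Wick product
\[
\omega_t=x_1x_2x_3x_4-\sum\E(x_ix_j)\,x_kx_l-\sum\E(x_ix_jx_k)\,x_l-\text{const},\qquad x_j=x_{j,t}.
\]
Here $\{i,j,k,l\}=\{1,2,3,4\}$, the two sums have six and four terms, and the constant makes $\E\omega_t=0$. The difference $z_t-\omega_t$ is a polynomial of degree two with bounded coefficients. By Assumption~\ref{as.X}(i) and \eqref{eq.pairs} it therefore suffices to treat $\omega_t$.

The diagram formula (\cite{GS}; see also Section~3 of \cite{LM}) states that $\E(\omega_t\omega_0)$ is the sum of $\prod_B\cum(B)$ over those partitions of the eight variables in which every block $B$ meets both groups $(x_{j,t})_{j\le4}$ and $(x_{j,0})_{j\le4}$. All these cumulants are bounded, and those of order $2$, $4$ and $8$ are summable in $t$. A partition without a block of one of these sizes has block sizes $3$ and $5$. By the Cauchy--Schwarz inequality it remains to show that the cumulant of a block of size $3$ or $5$ which meets both groups is square summable.

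One group contributes at most two variables to such a block. By stationarity we may take it to be the group indexed by $t$. Let $y_t$ be the centered product of these variables and $y$ the product of the others, so that $\E y^2\le c$. The autocovariances of $y_t$ are summable. Hence, for finitely supported real $(\theta_t)$,
\[
\Big|\sum_t\theta_t\E(y_ty)\Big|\le\Big\|\sum_t\theta_ty_t\Big\|_2\|y\|_2\le c\Big(\sum_t\theta_t^2\Big)^{1/2},
\]
so $\E(y_ty)$ is square summable. For size $3$, $\E(y_ty)$ is the cumulant. For size $5$, it is the cumulant plus products of a second and a third order cumulant. In each product at least one factor involves both groups, and is square summable by what has been shown.
\end{proof}

\subsection{Proofs of main results}

Inserting the definition of the periodogram gives
\begin{equation}\label{eq.time}
Y_t=\frac1{\sqrt b}\sum_{r,s=0}^{b-1}w_b(r-s)\big(X_{t+r}\otimes X_{t+s}-\Gamma_{r-s}\big),\qquad
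w_b(l)=\frac1b\sum_{j\in\G(b)}W(\lambda_{j,b})e^{-il\lambda_{j,b}} .
\end{equation}
The sequence $w_b$ has period $b$, and $w_b(l)\to w(l)=(2\pi)^{-1}\int_{-\pi}^\pi W(\lambda)e^{-il\lambda}d\lambda$ for fixed $l$. For $1\le|l|\le b/2$, sums of $e^{-il\lambda_{j,b}}$ over consecutive $j$ are bounded by $1/|\sin(\pi l/b)|\le b/(2|l|)$. Summation by parts and Assumption~\ref{as.W} thus give
\begin{equation}\label{eq.w}
|w_b(l)|\le c/(1+|l|),\qquad |l|\le b/2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{le.cov}]
Let $Y_1'$, $w_b'$ and $w'$ belong to a second weight $W'$ of bounded variation. By \eqref{eq.cum} and \eqref{eq.time},
\begin{equation}\label{eq.expand}
\Cov(Y_1,Y_1')=\sum_{g,h}\big\{\alpha_b(g,h)\,\Gamma_g\oo\Gamma_h+\beta_b(g,h)\,\Gamma_g\ot\Gamma_h\big\}+\sum_{h_1,h_2,h_3}\gamma_b(h_1,h_2,h_3)\,\Gamma_{h_1,h_2,h_3},
\end{equation}
with coefficients that we now describe. First,
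\[
\alpha_b(g,h)=\frac1b\sum_{r,s}w_b(r-s+g-h)\,\ol{w_b'(r-s)},
\]
where $r$, $s$, $r+g$ and $s+h$ lie in $\{0,\dots,b-1\}$. In the full $b\times b$ array of summands, every row and column has absolute sum at most $c$, by periodicity, \eqref{eq.w} and the Cauchy--Schwarz inequality. The restrictions on $r+g$ and $s+h$ delete at most $|g|$ rows and $|h|$ columns. Hence $|\alpha_b|\le c$ and
\[
\alpha_b(g,h)=\sum_{-b/2<l\le b/2}w_b(l+g-h)\,\ol{w_b'(l)}+O\Big(\frac{|g|+|h|}b\Big).
\]
For fixed $g,h$ the summands are $O((1+|l|)^{-2})$ uniformly in $b$. By dominated convergence and Parseval's identity,
\[
\alpha_b(g,h)\to\sum_{l\in\Z}w(l+g-h)\,\ol{w'(l)}=\frac1{2\pi}\int_{-\pi}^\pi W(\lambda)\ol{W'(\lambda)}e^{-i(g-h)\lambda}\,d\lambda .
\]
Next, $\beta_b$ is $\alpha_b$ with $w_b'(s-r)$ in place of $w_b'(r-s)$, that is, with $W'(-\lambda)$ in place of $W'(\lambda)$. Finally, $\gamma_b(h_1,h_2,h_3)$ is $w_b(h_1-h_2)\ol{w_b'(h_3)}$ times the proportion of $s\in\{0,\dots,b-1\}$ for which all $s+h_j$ lie in the same set. It is bounded and tends to $w(h_1-h_2)\ol{w'(h_3)}$.

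By dominated convergence, \eqref{eq.expand} converges in nuclear norm to the series with the limiting coefficients. Inserting the Fourier series of the spectral density operators in $\Phi_1(W,W')+\Phi_2(W,W')$ produces the same series. The choice $W'=W$ gives $\Cov(Y_1)\to\Psi$. The choice $W'=W^\dagger$, for which $Y_1'=\ol{Y_1}$, gives $\Rel(Y_1)\to\Upsilon$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le.sample}]
The assertion on $\wh\Gamma_0$ is contained in Lemma~\ref{le.mom}. For the other two we may pass to subsequences along which countably many convergences in probability hold almost surely. Note that $N_b/n\to1$.

Consider $\wt\F_\lambda$. Its bias is bounded in nuclear norm by $\sum_h\min(1,|h|/b)\|\Gamma_h\|_N\to0$. With $\Delta_{r,s}=N_b^{-1}\sum_{t=1}^{N_b}(X_{t+r}\otimes X_{t+s}-\Gamma_{r-s})$, Lemma~\ref{le.mom} gives
\[
\sup_\lambda\Big\{\|\wt\F_\lambda-\E\wt\F_\lambda\|_{HS}+|\tr(\wt\F_\lambda-\E\wt\F_\lambda)|\Big\}
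\le\frac1{2\pi b}\sum_{r,s=0}^{b-1}\big\{\|\Delta_{r,s}\|_{HS}+|\tr\Delta_{r,s}|\big\}=O_P\Big(\frac b{\sqrt n}\Big).
\]
On a realization for which the left side tends to zero, Lemma~\ref{le.op}(i) shows that $\|\wt\F_{\lambda_n}-\F_\lambda\|_N\to0$ whenever $\lambda_n\to\lambda$. Since $[-\pi,\pi]$ is compact and $\F$ is continuous, the convergence is uniform.

Consider $L_n^+$. With $Y_\bullet=N_b^{-1}\sum_tY_t$ we have $L_n^+=k^{-1/2}\sum_\ell(Y_{I_\ell}-Y_\bullet)$, and so
\[
\V^\star(L_n^+)=A_n-(\cdot,Y_\bullet)Y_\bullet,\qquad A_n=\frac1{N_b}\sum_{t=1}^{N_b}(\cdot,Y_t)Y_t\ge0 .
\]
By \eqref{eq.w}, the coefficients in \eqref{eq.time} have absolute sum $a_b\le c\sqrt b\log b$. Minkowski's inequality and Lemma~\ref{le.mom} give $\|Y_\bullet\|_2\le c\,a_b/\sqrt n\to0$, so only $A_n$ matters.

Let $(u_j)$ enumerate the orthonormal basis $\{e_p\otimes e_q,\ i(e_p\otimes e_q)\}$ of $\KK$. For fixed $j$ and $l$, the product $(Y_t,u_j)(Y_t,u_l)$ is a linear combination of terms $\eta_t\eta_t'$ with fixed indices $p_1,\dots,p_4$. Its coefficients do not depend on $t$ and have absolute sum at most $a_b^2$. The same two inequalities give
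\[
\big\|(A_nu_j,u_l)-(\V(Y_1)u_j,u_l)\big\|_2\le c\,a_b^2/\sqrt n\le c\,b(\log b)^2/\sqrt n\to0 .
\]
By Lemma~\ref{le.cov}, each entry of $A_n$ thus converges in $L^2$ to that of $S$, and $\E\tr A_n=\tr\V(Y_1)\to\tr S$. Now apply Scheff\'e's argument. With $x_+=\max(x,0)$,
\[
\E|\tr A_n-\tr S|\le\E\tr A_n-\tr S+2\sum_j\E\big\{(Su_j,u_j)-(A_nu_j,u_j)\big\}_+\to0,
\]
because the $j$th summand tends to zero and is at most $(Su_j,u_j)$. Lemma~\ref{le.op}(i) yields $\|A_n-S\|_N\toP0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le.kernel}]
Let $S_1u=0$. Since $\F_\lambda^{1/2}$ is injective and has dense range, \eqref{eq.gauss} shows that $U_\lambda=0$ for almost all $\lambda\in(0,\pi]$. For $0<\lambda\le\pi$, replace $W(\pm\lambda)$ by $\lim_{\mu\uparrow\lambda}W(\pm\mu)$. This preserves bounded variation. It changes $W$ at no more than countably many points, so $S$ stays the same. For the new weight, $U_\lambda=0$ for every $\lambda\in(0,\pi]$. By \eqref{eq.U}, $(Y_1,u)$ is then the centered version of
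\[
\frac{2\pi}{\sqrt b}\sum_{j=1}^{\lfloor b/2\rfloor}\big\langle U_{\lambda_{j,b}}J_b(\lambda_{j,b}),J_b(\lambda_{j,b})\big\rangle=0 .
\]
Lemma~\ref{le.cov} gives $(Su,u)=0$, and hence $Su=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le.rescale}]
The covariance operator of $\xi_n=C_n^{-1/2}V_n$ is the orthogonal projection onto the range of $C_n$, and $V_n=C_n^{1/2}\xi_n$ almost surely. For every bounded operator $B$ we therefore have, using Lemma~\ref{le.op}(ii),
\begin{equation}\label{eq.key}
\|V_n^o-BV_n\|_2=\big\|(D_n^{1/2}-BC_n^{1/2})\xi_n\big\|_2\le\|D_n^{1/2}-BC_n^{1/2}\|_{HS}\to\|D^{1/2}-BC^{1/2}\|_{HS}.
\end{equation}
Let $(\varphi_j)$ be an orthonormal basis of $(\ker C)^\perp$ with $C\varphi_j=\mu_j\varphi_j$, $\mu_j>0$, and let $g_j$ be independent standard normal variables. Put
\[
B_M=\sum_{j\le M}\mu_j^{-1/2}(\cdot,\varphi_j)D^{1/2}\varphi_j,\qquad Z_M=\sum_{j\le M}g_jD^{1/2}\varphi_j,\qquad Z=\sum_jg_jD^{1/2}\varphi_j .
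\]
Because $D^{1/2}$ vanishes on $\ker C$, we have $Z\sim\NN(0,D)$ and
\[
\|D^{1/2}-B_MC^{1/2}\|_{HS}^2=\|Z-Z_M\|_2^2=\sum_{j>M}\|D^{1/2}\varphi_j\|^2=:\varepsilon_M^2\to0\qquad(M\to\infty).
\]
For fixed $M$, the Cram\'er--Wold device in $\R^M$ gives $B_MV_n\toD Z_M$. By \eqref{eq.key}, every bounded function $f$ with Lipschitz constant one thus satisfies $\limsup_n|\E f(V_n^o)-\E f(Z)|\le2\varepsilon_M$. Letting $M\to\infty$ proves the weak convergence.

For the covariances, note that $\V(B_MV_n)=B_MC_nB_M^*\to B_MCB_M^*=\V(Z_M)$ in nuclear norm. Apply the inequality $\|\V(Y)-\V(Y')\|_N\le\|Y-Y'\|_2(\|Y\|_2+\|Y'\|_2)$ to the pairs $(V_n^o,B_MV_n)$ and $(Z,Z_M)$. Since $\|V_n^o\|_2\le\|D_n^{1/2}\|_{HS}\to\|Z\|_2$ and $\|B_MV_n\|_2\to\|Z_M\|_2\le\|Z\|_2$, we obtain $\limsup_n\|\V(V_n^o)-D\|_N\le4\varepsilon_M\|Z\|_2$. Let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
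Every subsequence has a further subsequence along which the convergences in Lemma~\ref{le.sample} and in Assumptions \ref{as.F}(ii) and \ref{as.m} hold almost surely. It suffices to prove the assertions along such a subsequence, for a fixed realization of the data on which these convergences hold.

Let $\sigma_j$ and $\wh\sigma_j$ be the decreasingly ordered eigenvalues of $\Gamma_0$ and $\wh\Gamma_0$. By Weyl's inequality,
\[
\|(\Id-\wh\PP_m)\Gamma_0\|_\LL\le\|\Gamma_0-\wh\Gamma_0\|_\LL+\wh\sigma_{m+1}\le2\|\Gamma_0-\wh\Gamma_0\|_\LL+\sigma_{m+1}\to0 .
\]
The operator $\Gamma_0=\int_{-\pi}^\pi\F_\lambda\,d\lambda$ is injective, so its range is dense. Hence $\wh\PP_m\to\Id$ strongly on $\HH$. Consequently $\Pi_nu\to u$ for $u$ of rank one, and thus for all $u\in\KK$.

Consider (i). By \eqref{eq.riemann}, both $S_1^{(n)}[\wh\F]$ and $S_1^{(b)}[\wt\F]$ tend to $S_1$ in nuclear norm, while $\V^\star(L_n^+)\to S$. From \eqref{eq.compress} and Lemma~\ref{le.op}(iii) we get, in nuclear norm,
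\begin{equation}\label{eq.limits}
S_{1,m}^\star\to S_1,\qquad S_{2,m}^+\to S-S_1=S_2,\qquad S_m^o\to S .
\end{equation}

Consider (ii) and (iii). Since $\Pi_n$ is an orthogonal projection,
\begin{equation}\label{eq.Q}
\E^\star\|Q_{n,m}^\star\|_{HS}^2=\tr S_1^{(n)}[\wh\F]-\tr S_{1,m}^\star\to0 .
\end{equation}
Fix $u\in\KK$. By \eqref{eq.U}, $(L_n^\star,u)$ is the centered sum of the $\lfloor n/2\rfloor$ independent variables $2\pi n^{-1/2}\langle U_{\lambda_{j,n}}J_j^\star,J_j^\star\rangle$, and its variance tends to $(S_1u,u)$. The variable $\|J_j^\star\|^2$ is a sum of standard exponential variables weighted by the eigenvalues of $\wh\F_{\lambda_{j,n}}$. Minkowski's inequality gives $\E^\star\|J_j^\star\|^8\le24\|\wh\F_{\lambda_{j,n}}\|_N^4\le c$. As $\|U_\lambda\|_\LL$ is bounded, the fourth moments of the summands add up to $O(1/n)$. Lyapunov's theorem (or Chebyshev's inequality, if $(S_1u,u)=0$) and \eqref{eq.Q} yield
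\[
(T_{n,m}^\star,u)\toD\NN\big(0,(S_1u,u)\big).
\]
Together with \eqref{eq.limits} and Lemma~\ref{le.kernel}, this verifies the hypotheses of Lemma~\ref{le.rescale} for $V_n=T_{n,m}^\star$, $C_n=S_{1,m}^\star$, $D_n=S_m^o$, $C=S_1$ and $D=S$. Hence $\|\V^\star(T_{n,m}^o)-\Sigma(\Psi,\Upsilon)\|_N\to0$, which is (ii). The lemma also gives $T_{n,m}^o\toD\NN(0,S)=\CN(0,\Psi,\Upsilon)$. By \eqref{eq.Q}, $L_n^o=T_{n,m}^o+Q_{n,m}^\star$ has the same limit, which is (iii).
\end{proof}

\end{document}
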